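\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Ax#1{{\rm A}$_{#1}$}
\def\E{{\mathbb E}}
\def\F{{\sf F}}
\def\U{{\sf U}}
\def\HF{{\sf HF}}
\def\I{{\mathcal I}}
\def\M{{\mathcal M}}
\def\Path{{\sf P}}
\def\Flat{{\rm Flat}}
\def\Var{{\rm Var}}
\def\vol{{\rm vol}}
\def\eps{{\varepsilon}}

\title{Markovian holonomy fields from Poisson punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T. L\'evy proved that every admissible L\'evy process on a compact Lie group is associated with a regular two-dimensional Markovian holonomy field. We give a short self-contained proof of this theorem, for all compact surfaces, orientable or not, with boundary, marks and constraints, and for all rectifiable paths. We remove a Poisson set of points from the surface and consider a random flat connection on what remains. The Markov property of this connection and its invariance under homeomorphisms are exact identities. One inequality, which bounds the holonomy of a loop by the geometric mean of its variations in two directions, then allows us to let the intensity tend to infinity.
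\end{abstract}

\maketitle

\section*{Introduction}

A Markovian holonomy field attaches a random element of a compact Lie group $G$ to each loop of finite length on each compact surface. It respects the concatenation of loops, it sees only the topology of a surface and its measure of area, and it satisfies a Markov property when a surface is cut along a circle. These fields were introduced by T. L\'evy in \cite{L}, where the following existence theorem is proved. Our purpose is to give it a short proof.

\begin{maintheorem}[{\cite[Theorem 4.3.1]{L}}]
For each admissible L\'evy process $X$ on $G$, there exists a regular Markovian holonomy field whose associated L\'evy process is $X$.
\end{maintheorem}

The axioms are recalled in Definition \ref{def MHF} and the precise statement is Theorem \ref{main}.

\subsection*{A one-dimensional picture}
Throw on the half-line a Poisson set of points of intensity $1/\eps$, and give each point the mass $\eps$. Consider a walk on $G$ which stays still between the points and makes at each of them an independent jump distributed as $X_\eps$. Given the points, its increment over an interval has the law of $X_t$, where $t$ is the total mass of this interval. The positions of the points inside the interval do not matter. By the law of large numbers, the walk converges to $X$ as $\eps$ tends to $0$.

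\subsection*{Punctured surfaces}
We do the same on a surface. A walk which stays still between the points becomes a flat connection on their complement, and its jumps become the monodromies around the points. A flat connection has a holonomy along every continuous curve which avoids the punctures. Hence the approximate field is defined from the start along all rectifiable paths, without any auxiliary choice, and the axioms which concern surgery and homeomorphisms hold before any limit is taken.

Two punctures which are not separated by the paths under observation can be merged. When these paths cut the surface into finitely many pieces, the law of large numbers therefore gives the convergence as $\eps$ tends to $0$. To reach all rectifiable paths, we prove that the mean distance to the unit element of the holonomy of a loop $l$, in a chart with coordinates $u$ and $v$, is at most a constant times
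$$\sqrt{\textstyle\int_l|du|\,\int_l|dv|},$$
uniformly in $\eps$.

The proof in \cite{L} starts instead from measures attached to graphs. Since two graphs need not have a common refinement, it takes a projective limit over the geodesic graphs of a specially constructed metric and extends it by continuity. It must then remove the dependence on the metric. This requires a theory of graphs with rectifiable edges and of their approximation by geodesic graphs with control on the faces \cite[Sections 1.3, 1.4, 3.2 and 3.4]{L}. Here this theory is not needed, nor are the metric with prescribed volume and the notion of a discrete Markovian holonomy field. In particular, the general result \cite[Theorem 3.2.9]{L} on discrete fields is bypassed. Invariance under subdivision is reduced to the merging of two points, and the extension theorem \cite[Theorem 3.3.1]{L} is replaced by Propositions \ref{variations} and \ref{equicontinuity}, whose proofs also give it back (Remark \ref{rem extension}).

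No result of \cite{L} is used in the proof. We obtain the invariance axiom \Ax{4} for all area-preserving homeomorphisms, as it is stated in \cite{L}. Its verification in \cite[Section 3.4]{L} transports a Riemannian metric and applies, as written, to diffeomorphisms.

\subsection*{Organization}
Section \ref{s flat} deals with a fixed finite set of punctures and contains all the topology. Section \ref{s poisson} makes the punctures random and contains all the analysis. In Section \ref{s MHF}, we recall the axioms and check them.

\subsection*{Bibliography}
The convolution identity behind the merging of punctures goes back to A. Migdal \cite{Mi}. For the Brownian motion, the field is the Yang--Mills measure, studied in the plane by B. Driver \cite{Dr} and constructed on compact surfaces by A. Sengupta \cite{Se} and T. L\'evy \cite{L03}.

The idea of Poisson punctures is not ours. For finite groups, L\'evy identifies his field, once it is constructed, with the monodromy of a covering ramified over a Poisson set \cite[Chapter 5]{L}; see also A. D'Adda and P. Provero \cite{DP}. For Lie groups, I. Sauzedde \cite{Sa} defines diffeomorphism-invariant random flat connections on a Poisson punctured plane and points out that they approach a Yang--Mills field, before studying another regime. These are the two works closest to ours. We also borrow three devices from \cite[Sections 3.3 and 4.3]{L}: the removal of constraints by bounding the weights of large regions, loop erasure, and the comparison of two nearby paths through a chain of thin loops. The bound of an area by the product of two widths is the planar case of the Loomis--Whitney inequality \cite{LW}.

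F. Gabriel \cite{Ga} gave another construction in the plane, based on braids. Like \cite{CDG}, it relies on L\'evy's extension theorem. T. Lemoine and E. Nohra \cite{LN} show that L\'evy's fields are the scaling limits of many lattice models. The recent constructions \cite{DN,CDGRT} realize the Brownian case as a random distributional connection. We do not know of an earlier proof of the general theorem which is independent of \cite{L}.

\section{Flat connections on punctured surfaces}\label{s flat}

In this section, we associate a measure on flat connections with each finite set of weighted punctures. We determine what happens to it when the surface is cut and when punctures are merged.

\subsection{Groups and surfaces}\label{ss conventions}
Let $G$ be a compact Lie group, not necessarily connected, with Haar probability measure $dg$. We realize $G$ as a group of unitary matrices and denote by $|g|$ the Hilbert--Schmidt norm of $g-1$. Thus $|g|$ is invariant by inversion and conjugation, $|gg'|\leq|g|+|g'|$, and $|g^{-1}g'|$ is a distance which defines the topology of $G$. The letter $K$ denotes constants whose value may change.

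Let $X$ be a L\'evy process on $G$ issued from $1$. We assume that for $t>0$ the law of $X_t$ has a central density $Q_t$, and that $(t,g)\mapsto Q_t(g)$ is continuous on $(0,\infty)\times G$. The process is called {\em admissible} if moreover $Q_t>0$, a condition which we shall not need.

\begin{lemma}\label{moment}
One has $\sup Q_t\leq\sup Q_a$ for $t\geq a>0$, and $\E|X_t|\leq K\sqrt t$ for $t\geq0$.
\end{lemma}

\begin{proof}
The first assertion follows from $Q_s*Q_t=Q_{s+t}$. The matrices $\E[X_t]$ form a bounded continuous semigroup, hence are of the form $e^{tA}$. Thus $\E|X_t|^2=2\,{\rm Re}\,{\rm Tr}(1-e^{tA})\leq Kt$.
\end{proof}

We treat two cases at once. In the {\em oriented case}, all surfaces are oriented and all homeomorphisms preserve the orientation. In the {\em unoriented case}, surfaces are arbitrary and we assume that $Q_t(g^{-1})=Q_t(g)$.

A {\em marked surface} is a smooth compact surface $M$, possibly disconnected and with boundary, together with finitely many disjoint smooth circles in its interior, called marks. We denote by $b_1,\ldots,b_q$ the marks and the boundary circles, each with a chosen orientation, and by $B$ their union. A set of {\em constraints} assigns a conjugacy class to each $b_j$, and the inverse class to $b_j^{-1}$. We represent it by an element $x=(x_1,\ldots,x_q)$ of $G^q$.

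One can {\em cut} $M$ along a mark $b_j$. This gives a marked surface $M'$ and a smooth gluing map $\psi:M'\to M$, with $B'=\psi^{-1}(B)$, which is a diffeomorphism away from $\psi^{-1}(b_j)$. The set $\psi^{-1}(b_j)$ consists either of two boundary circles which are copies of $b_j$, or of one boundary circle which covers $b_j$ twice. The {\em induced constraints} $x'$ are $x_j$ on each copy in the first case, $x_j^2$ in the second, and are unchanged on the other circles.

Besides the Jordan--Schoenflies theorem, we use three classical facts.
\begin{itemize}
\item[(T)] A finite graph in $M$ which contains $\partial M$, and whose edges are smooth arcs leaving each vertex in distinct directions, is a subcomplex of a triangulation of $M$ (see \cite[Chapter 3]{MT}). In particular, its complement has finitely many components.
\item[(C)] A compact connected surface with boundary circles $b_1,\ldots,b_q$, $q\geq1$, is obtained by identifying sides of a polygon whose boundary reads $w\,s_1b_1^{\pm1}s_1^{-1}\cdots s_qb_q^{\pm1}s_q^{-1}$, where $w$ is a product of commutators or of squares of other letters \cite[Chapter 1]{Ma}.
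\item[(N)] Any two bases of a free group of finite rank are related by Nielsen moves: permuting the elements, inverting one, multiplying one by another \cite[Section I.4]{LS}.
\end{itemize}

\subsection{Uniform measures}
Let $S$ be a space with the homotopy type of a finite graph. A {\em flat connection} on $S$ is a map $h$ from continuous curves in $S$ to $G$ which is invariant under homotopy with fixed endpoints and satisfies $h(cc')=h(c')h(c)$. A {\em gauge transformation} is an arbitrary map $j:S\to G$. It changes $h(c)$ into $j(c(1))^{-1}h(c)j(c(0))$. We denote by $\Flat(S)$ the space of flat connections modulo gauge transformations, with the quotient of the topology of pointwise convergence. For a loop $l$, the conjugacy class of $h(l)$ depends only on the class of $h$ and on the free homotopy class of $l$.

Choose in each component of $S$ a base point and a basis of the fundamental group. Evaluation on these bases identifies $\Flat(S)$ with a compact space $\prod_i(G^{r_i}/G)$, where $G$ acts by conjugation. Let $\U_S$ be the image of the Haar measure. It does not depend on the choices, because Nielsen moves preserve the Haar measure of $G^r$ and because transport along a curve carries a basis at one point to a basis at another. Consequently, a homotopy equivalence identifies the spaces $(\Flat(S),\U_S)$. If $S$ is a graph, the bases given by a spanning forest show that $\U_S$ is obtained by putting independent Haar variables on the edges.

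Let now $Y$ be a finite subset of $M\setminus B$ which meets every component of $M\setminus B$. A {\em spine} is a finite topological graph $\Gamma$ which contains $B$ as a subgraph and onto which $M\setminus Y$ retracts by a deformation fixing $\Gamma$ pointwise. No regularity is required of its edges. Spines exist, by the next lemma applied with $A=B$.

\begin{lemma}\label{spine}
Let $A\supset B$ be a graph as in {\rm (T)}, disjoint from $Y$, such that $Y$ meets every component of $M\setminus A$. There is a spine $\Gamma\supset A$ such that the deformation preserves $\overline W\setminus Y$ for each component $W$ of $M\setminus A$.
\end{lemma}

\begin{proof}
Triangulate $M$ with $A$ as a subcomplex. After subdividing and slightly moving the edges outside $A$, the points of $Y$ are interior to distinct triangles. Remove each punctured triangle by retracting it onto its perimeter. If some triangles remain, the assumption on $Y$ implies that one of them shares an edge $e\not\subset A$ with a triangle already removed. Push this triangle from $e$ onto its two other sides, and repeat. In the end a graph containing $A$ remains. Each step takes place inside one closed triangle and fixes $A$, which gives the last assertion.
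\end{proof}

\begin{definition}\label{def U}
Let $x\in G^q$. On a spine, give the edges of $B$ fixed values such that $h(b_j)$ is conjugate to $x_j$ for each $j$, and put independent Haar variables on the other edges. The resulting probability measure on $\Flat(M\setminus Y)$ is denoted by $\U_{Y,x}$.
\end{definition}

\begin{lemma}\label{uniform}
1. The measure $\U_{Y,x}$ depends neither on the fixed values nor on the spine. It is weakly continuous in $x$, and $\int_{G^q}\U_{Y,x}\,dx=\U_{M\setminus Y}$.

2. If $b_j$ is a mark, then $\int_G\U_{Y,x}\,dx_j$ is the measure associated with the surface from which this mark has been erased.

3. If $\psi:M'\to M$ comes from cutting along a mark and $Y'=\psi^{-1}(Y)$, then the pull-back of connections by $\psi$ sends $\U_{Y,x}$ to $\U_{Y',x'}$.
\end{lemma}

\begin{proof}
Fix a spine. On the circle $b_j$, a gauge transformation brings any allowed values to $x_j$ on one edge and $1$ on the others. The circles being disjoint, this can be done on all of them at once. The remaining edge variables are multiplied on both sides by constants, so their law is unchanged. This proves the independence of the fixed values and the continuity in $x$.

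If the edges of $b_j$ carry independent Haar variables, then $h(b_j)$ is Haar distributed. By Fubini's theorem, integrating over $x_j$ thus amounts to putting Haar variables on these edges. Doing so for all $j$, we find
\begin{equation}\label{disintegration}
\int_{G^q}\chi(x)\,\U_{Y,x}(f)\,dx=\int\chi(h(b_1),\ldots,h(b_q))\,f(h)\;\U_{M\setminus Y}(dh)
\end{equation}
whenever $f$ and $\chi$ are continuous and $\chi$ is central in each variable. The function $x\mapsto\U_{Y,x}(f)$ is itself continuous and central in each variable, so it is determined by \eqref{disintegration} and does not depend on the spine. Integrating over $x_j$ alone gives the second assertion, since a spine remains one when a mark is erased.

For the third assertion, let $\Gamma'$ be a spine in $M'$. The deformation onto $\Gamma'$ fixes $B'$, so it descends to $M\setminus Y$ and $\Gamma=\psi(\Gamma')$ is a spine. After adding vertices on $B'$, the map $\psi$ sends edges to edges, bijectively outside $B'$. The pull-back of the configuration of Definition \ref{def U} has fixed values on $B'$, which satisfy the constraints $x'$, and independent Haar variables elsewhere. Its law is therefore $\U_{Y',x'}$.
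\end{proof}

\subsection{Weighted punctures}
For $y\in Y$, let $\partial y$ be the boundary of a small closed disc around $y$, positively oriented in the oriented case. In both cases, $Q_t(h(\partial y))$ is a well-defined continuous function on $\Flat(M\setminus Y)$.

\begin{definition}\label{def F}
A {\em weighting} is a measure $\mu=\sum_{y\in Y}t_y\delta_y$, with $t_y>0$ and $Y$ as above. We set
$$\F_{\mu,x}(dh)=\prod_{y\in Y}Q_{t_y}(h(\partial y))\;\U_{Y,x}(dh),$$
and we denote by $\F_\mu=\int\F_{\mu,x}\,dx$ the measure with the same density with respect to $\U_{M\setminus Y}$.
\end{definition}

These definitions are purely topological: a homeomorphism which respects marks, constraints and weightings preserves $\F_{\mu,x}$.

A {\em test function} is a function $f(h)=\varphi(h(c_1),\ldots,h(c_k))$, where $c_1,\ldots,c_k$ are curves and $\varphi:G^k\to\mathbb R$ is continuous. If the curves avoid $Y$, the average of $f$ over gauge transformations at their endpoints is a continuous function on $\Flat(M\setminus Y)$. We denote its integral by $\F_{\mu,x}(f)$.

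\begin{proposition}\label{merging}
Let $R$ be a compact subset of $M$ which contains $B$ and the curves of a test function $f$. Among the weightings $\mu$ such that $\mu(R)=0$, the number $\F_{\mu,x}(f)$ depends only on the masses of the components of $M\setminus R$.
\end{proposition}

\begin{proof}
Let $y,y'$ be two points of $Y$ in the same component of $M\setminus R$, and let $\nu$ be obtained from $\mu$ by moving the mass of $y'$ to $y$. By thickening an arc, we find a closed disc $D\subset M\setminus R$ which contains $y$ and $y'$ in its interior and no other point of $Y$. Orient it, like $M$ in the oriented case. Let $\lambda$ be a positive simple loop in $D$ which meets $\partial D$ only at its base point and surrounds $y'$ but not $y$. Set $S=M\setminus(Y\cup{\rm int}\,D)$.

The complement of the support of $\nu$ retracts by deformation onto $S$, and there $\partial y$ is freely homotopic to $\partial D$. The space $M\setminus Y$ retracts onto $S\cup\lambda$, and there $\partial y'$ and $\partial y$ are freely homotopic to $\lambda$ and $\lambda^{-1}\partial D$. A basis for $M\setminus Y$ is obtained by adding $\lambda$ to a basis for $S$. Neither $f$ nor the weights of the other punctures involve $g=h(\lambda)$, and
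$$\int_G Q_{t_y}(h(\partial D)g^{-1})\,Q_{t_{y'}}(g)\,dg=Q_{t_y+t_{y'}}(h(\partial D)).$$
Hence $\F_\mu(f)=\F_\nu(f)$. This applies as well to $\chi(h(b_1),\ldots,h(b_q))f$, so that \eqref{disintegration} gives $\F_{\mu,x}(f)=\F_{\nu,x}(f)$ for every $x$.

Given two weightings with the same masses, choose in each component of positive mass a point which belongs to neither support. The move above, performed backwards, transfers a part of an atom to this point. We then merge into it all the other atoms of the component. Both weightings are thus brought to the same one.
\end{proof}

\section{Poisson punctures}\label{s poisson}

In this section, we fix a marked surface $M$ with a {\em measure of area} $\vol$, that is, a smooth positive density. We estimate the holonomy of simple polygons, then of arbitrary loops in a chart, and deduce that the measures associated with Poisson punctures converge. The constants $K$ never depend on the weighting or on the constraints.

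\subsection{Simple polygons}
Consider charts in which $B$ appears either as the empty set or as the horizontal axis. A {\em box} is a rectangle $V$ of the form $[-1,1]^2$ in such a chart, or $[-1,1]\times[0,1]$ in a chart at the boundary. We denote its perimeter by $\partial V$. A box contains none of the circles $b_j$ entirely.

We fix finitely many boxes whose interiors in $M$ cover $M$, and from now on we consider only these. The components of the sets $M\setminus(B\cup\partial V)$ are called {\em cells}. There are finitely many of them. Let $2a>0$ be the smallest of their areas. A finitely supported positive measure is {\em good} if it gives no mass to the sets $B\cup\partial V$ and mass at least $a$ to each cell. It is then a weighting.

\begin{lemma}\label{disc}
Let $\mu$ be good, with support $Y$. Let $l$ be a simple polygonal loop in a box $V$, which avoids $Y$ and encloses the open region $D\subset V$. Then
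$$\F_{\mu,x}(|h(l)|)\leq K\sqrt{\mu(D)}.$$
\end{lemma}

\begin{proof}
By Proposition \ref{merging}, we may assume that each component of $M\setminus(B\cup\partial V)$ outside $V$ carries a single atom. Its mass is at least $a$, so that its weight is at most $\sup Q_a$. Hence
$$\F_{\mu,x}(|h(l)|)\leq K\int|h(l)|\prod_{y\in Y\cap V}Q_{t_y}(h(\partial y))\;\U_{Y,x}(dh).$$
The integrand depends only on the restriction of $h$ to $V\setminus Y$. Apply Lemma \ref{spine} with $A=B\cup\partial V$, so that $V\setminus Y$ retracts by deformation onto $\Gamma\cap V$. Each $b_j$ has an edge not contained in $V$, which can be used to meet its constraint. In Definition \ref{def U}, the values on the edges of $B\cap V$ can thus be chosen arbitrarily. Averaging over these values, we see that the restriction of $h$ has the law $\U_{V\setminus Y}$.

The last integral is therefore $\F_{\mu|_V}(|h(l)|)$, computed on the disc $V$ without marks. If $\mu(D)=0$, then $l$ is contractible in $V\setminus Y$ and the integral vanishes. Otherwise, by Proposition \ref{merging} on $V$, we may assume that $D$ contains a single atom $y$, of mass $\mu(D)$. Then $l$ is freely homotopic to $(\partial y)^{\pm1}$. The fundamental group of a punctured disc has a basis made of one loop around each puncture, and each $Q_t$ has integral $1$. The integral is thus $\E|X_{\mu(D)}|$, and Lemma \ref{moment} applies.
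\end{proof}

\subsection{Rectifiable loops}
A {\em path} is a rectifiable curve, two curves being identified when they have the same parametrization by arc length. The set of paths is denoted by $\Path(M)$. The range of a path has zero area.

For $\eps>0$, consider a Poisson set of points of intensity $\eps^{-1}\vol$, and let $\mu_\eps$ be the measure which gives mass $\eps$ to each of them. For a Borel set $D$, the variable $\mu_\eps(D)$ has mean $\vol(D)$ and variance $\eps\,\vol(D)$. Hence $\mu_\eps$ is good with probability tending to $1$ as $\eps\to0$. We set
$$\F^\eps_x=\F_{\mu_\eps,x}\ \mbox{ if $\mu_\eps$ is good},\qquad\F^\eps_x=0\ \mbox{ otherwise}.$$
From now on, the curves of a test function are paths. They avoid the punctures almost surely, so that $\F^\eps_x(f)$ is defined. There is no difficulty of measurability: when $\mu_\eps$ is good, the function $x\mapsto\F^\eps_x(f)$ is determined by the numbers of points in countably many open sets, by Proposition \ref{merging}.

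For each rectifiable loop $l$, we set
$$\|l\|=\sup_{\eps>0}\;\E\Big[\sup_{x\in G^q}\F^\eps_x(|h(l)|)\Big].$$
Let us write $\simeq$ for equality up to insertion and erasure of paths of the form $cc^{-1}$. The properties of $|\cdot|$ imply that
\begin{equation}\label{subadditive}
l\simeq(s_1l_1s_1^{-1})\cdots(s_ml_ms_m^{-1})\quad\Longrightarrow\quad\|l\|\leq\|l_1\|+\cdots+\|l_m\|.
\end{equation}
If $c$ is a path in a box and $u$ is a linear form in the coordinates of this box, we denote by $\Var_u(c)$ the total variation of $u\circ c$.

\begin{proposition}\label{variations}
For every rectifiable loop $l$ in a box and all independent linear forms $u,v$,
$$\|l\|\leq K\sqrt{\frac{\Var_u(l)\,\Var_v(l)}{|\det(u,v)|}}.$$
\end{proposition}

\begin{proof}
By homogeneity, we may assume that $|\det(u,v)|=1$.

1. Let $l$ be a simple polygon enclosing $D$. Lemma \ref{disc} and Jensen's inequality give $\|l\|\leq K\sqrt{\vol(D)}$. The region $D$ lies in the convex hull of $l$, hence in a parallelogram of Euclidean area at most $\Var_u(l)\Var_v(l)$.

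2. Let $l$ be any polygonal loop. After subdivision, it is a closed walk in a finite plane graph with straight edges. The first return to a vertex already visited closes a subwalk $l_1$, which is either a simple polygon or an edge followed by its inverse. Write $l=sl_1r\simeq(sl_1s^{-1})(sr)$ and repeat with $sr$. This produces loops $l_i$ whose variations add up to those of $l$, and $\|l_i\|=0$ when $l_i$ is not a simple polygon. By \eqref{subadditive} and the Cauchy--Schwarz inequality,
$$\|l\|\leq K\sum_i\sqrt{\Var_u(l_i)\Var_v(l_i)}\leq K\sqrt{\Var_u(l)\Var_v(l)}.$$

3. Let $l$ be rectifiable, and let $l_n$ be inscribed polygons which converge uniformly to $l$. Their variations do not exceed those of $l$. For fixed $\eps$, the punctures are almost surely at a positive distance from $l$. For $n$ large enough, the linear homotopy from $l_n$ to $l$ avoids them, so that $h(l_n)=h(l)$. Fatou's lemma concludes the proof.
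\end{proof}

Endow $M$ with any Riemannian metric, with distance $d$ and length $\ell$. A sequence of paths $c_n$ {\em converges with fixed endpoints} to $c$ if all $c_n$ have the endpoints of $c$, if $c_n\to c$ uniformly for suitable parametrizations, and if $\ell(c_n)\to\ell(c)$.

\begin{proposition}\label{equicontinuity}
If $(c_n)$ and $(c'_n)$ converge with fixed endpoints to the same path $c$, then $\|c_n{c'_n}^{-1}\|\to0$.
\end{proposition}

\begin{proof}
Parametrize $c$ by $[0,1]$ at constant speed $L=\ell(c)$, and $c_n,c'_n$ so that they converge uniformly. The length is lower semicontinuous on each subinterval and the total lengths converge. Hence $\ell(c_n|_I)$ and $\ell(c'_n|_I)$ tend to $\ell(c|_I)$ for every interval $I$.

Fix $\theta>1$. By compactness, there is $r>0$ with the following property. For each $p\in M$, the ball of centre $p$ and radius $r$ lies in a box, and on this ball
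$$\theta^{-1}d(z,z')\leq N_p(z-z')\leq\theta\,d(z,z'),$$
where $N_p$ is the Euclidean norm on the chart given by the metric at $p$. For an integer $m$, set $I_k=[\frac{k-1}m,\frac km]$, $p_k=c(\frac km)$ and $d_k=d(p_{k-1},p_k)$. We choose $m$ so large that $L/m<r$ and $\sum_kd_k\geq L/\theta$.

Join $c'_n(\frac km)$ to $c_n(\frac km)$ by a path $s_{n,k}$ whose length tends to $0$, and which is constant for $k=0$ and $k=m$. Then $c_n{c'_n}^{-1}$ is equivalent to a product of conjugates of the loops
$$l_{n,k}=s_{n,k-1}\,(c_n|_{I_k})\,s_{n,k}^{-1}\,(c'_n|_{I_k})^{-1},\qquad1\leq k\leq m.$$
For large $n$, the loop $l_{n,k}$ lies in the ball of centre $p_k$ and radius $r$. In the corresponding box, choose linear forms $u,v$, orthonormal for $N_{p_k}$, such that $v(p_k-p_{k-1})=0$. The number $|\det(u,v)|$ is bounded below by a constant which depends only on the boxes and on the metric.

Let $\sigma_n$ be either $c_n|_{I_k}$ or $c'_n|_{I_k}$. Minkowski's inequality gives
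$$\Var_u(\sigma_n)^2+\Var_v(\sigma_n)^2\leq\theta^2\ell(\sigma_n)^2,$$
and the convergence of the endpoints gives $\liminf_n\Var_u(\sigma_n)\geq d_k/\theta$. Therefore
$$\limsup_n\Var_u(l_{n,k})\leq\frac{2\theta L}m,\qquad\limsup_n\Var_v(l_{n,k})\leq2\Big(\frac{\theta^2L^2}{m^2}-\frac{d_k^2}{\theta^2}\Big)^{1/2}.$$
By \eqref{subadditive} and Proposition \ref{variations},
$$\limsup_n\|c_n{c'_n}^{-1}\|\leq K\sum_{k=1}^m\Big(\frac{\theta L}m\Big)^{1/2}\Big(\frac{\theta^2L^2}{m^2}-\frac{d_k^2}{\theta^2}\Big)^{1/4}\leq KL\,(\theta^4-\theta^{-2})^{1/4}.$$
The last inequality holds because the summand is a concave decreasing function of $d_k$, and the mean of the $d_k$ is at least $L/(\theta m)$. The constant $K$ does not depend on $\theta$, and we let $\theta$ tend to $1$.
\end{proof}

\subsection{The limit of high intensity}

\begin{proposition}\label{limit}
For each test function $f$, there is a deterministic continuous function $x\mapsto\Lambda_x(f)$ such that
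\begin{equation}\label{convergence}
\sup_{x\in G^q}|\F^\eps_x(f)-\Lambda_x(f)|\longrightarrow0\quad\mbox{in probability as }\eps\to0.
\end{equation}
Suppose that $B$ and the paths of $f$ lie in a compact set of zero area whose complement has finitely many components $W_i$. Then, for any points $y_i\in W_i$,
\begin{equation}\label{finite}
\Lambda_x(f)=\F_{\nu,x}(f),\qquad\nu=\sum_i\vol(W_i)\,\delta_{y_i}.
\end{equation}
\end{proposition}

\begin{proof}
We start with the situation of \eqref{finite}. By Lemma \ref{uniform} and the continuity of $Q$,
\begin{equation}\label{joint}
((t_i),x)\longmapsto\F_{\sum_it_i\delta_{y_i},\,x}(f)\quad\mbox{is continuous on }\{t_i>0\}\times G^q.
\end{equation}
By Proposition \ref{merging}, with probability tending to $1$, the number $\F^\eps_x(f)$ is the value of this function at $t_i=\mu_\eps(W_i)$. Since $\mu_\eps(W_i)\to\vol(W_i)$ in probability and $G^q$ is compact, \eqref{convergence} holds with the limit \eqref{finite}.

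Let now $f=\varphi(h(c_1),\ldots,h(c_k))$, with arbitrary paths and $\varphi$ Lipschitz. Choose a Riemannian metric for which a neighbourhood of each $b_j$ is a flat cylinder or M\"obius band, with $b_j$ geodesic. Nearby points are joined by a unique minimizing geodesic. Let $c_{i,n}$ be geodesic polygons inscribed in $c_i$, with mesh tending to $0$. They converge to $c_i$ with fixed endpoints. Two short geodesic segments meet, if at all, in a point or a segment, so the union of $B$ and $c_{1,n},\ldots,c_{k,n}$ is a graph as in (T). The first part of the proof thus applies to $f_n=\varphi(h(c_{1,n}),\ldots,h(c_{k,n}))$. Moreover, for all $\eps>0$,
$$\E\Big[\sup_x|\F^\eps_x(f_n)-\F^\eps_x(f)|\Big]\leq\delta_n,\qquad\delta_n={\rm Lip}(\varphi)\sum_i\|c_{i,n}c_i^{-1}\|,$$
and $\delta_n\to0$ by Proposition \ref{equicontinuity}. By Fatou's lemma, $\sup_x|\Lambda_x(f_n)-\Lambda_x(f_{n'})|\leq\delta_n+\delta_{n'}$. Hence $\Lambda_x(f_n)$ converges uniformly to a continuous function $\Lambda_x(f)$. We obtain \eqref{convergence} from Markov's inequality, by taking first $n$ large and then $\eps$ small.

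Finally, a continuous $\varphi$ is a uniform limit of Lipschitz functions, and $\sup_x\F^\eps_x(1)$ converges in probability to a finite constant. The general case follows.
\end{proof}

Since $\mu_\eps$ is good with probability tending to $1$, the limit does not depend on the choice of the boxes.

\section{Markovian holonomy fields}\label{s MHF}

In this section, we recall the definitions of \cite[Section 3.1]{L} and prove that the functionals $\Lambda_x$ constitute a regular Markovian holonomy field.

\subsection{Definition}
Let $\M(M)$ be the set of maps $h:\Path(M)\to G$ such that $h(c^{-1})=h(c)^{-1}$, and $h(cc')=h(c')h(c)$ whenever $cc'$ is defined. The {\em invariant $\sigma$-field} $\I$ on $\M(M)$ is generated by the functions
\begin{equation}\label{generators}
h\longmapsto\varphi(h(l_1),\ldots,h(l_k)),
\end{equation}
where the $l_i$ are loops with a common base point and $\varphi$ is continuous and invariant under simultaneous conjugation.

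\begin{definition}\label{def MHF}
A {\em Markovian holonomy field} assigns a finite measure $\HF_{M,\vol,x}$ on $(\M(M),\I)$ to each marked surface with a measure of area and constraints, subject to the following axioms.
\begin{itemize}
\item[\Ax{1}.] Almost everywhere, $h(b_j)$ is conjugate to $x_j$ for all $j$.
\item[\Ax{2}.] The measure of each event of $\I$ is a measurable function of the constraints.
\item[\Ax{3}.] If $b_j$ is a mark, then $\int_G\HF_{M,\vol,x}\,dx_j$ is the measure assigned to the surface without this mark.
\item[\Ax{4}.] Let $\psi:M\to M'$ be a homeomorphism which respects areas, marks and constraints. If the loops $l_i$ and $\psi(l_i)$ are all rectifiable, then the function \eqref{generators} has the same integral on $M$ as $\varphi(h(\psi(l_1)),\ldots,h(\psi(l_k)))$ on $M'$.
\item[\Ax{5}.] The measure assigned to a disjoint union of two surfaces is the product of their measures.
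\item[\Ax{6}.] If $\psi:M'\to M$ comes from cutting along a mark, then the pull-back by $\psi$ sends $\HF_{M,\vol,x}$ to $\HF_{M',\vol',x'}$, where $\vol'$ and $x'$ are the induced area and constraints.
\item[\Ax{7}.] If $M$ is connected and has no marks, then $\int_G\HF_{M,\vol,x}(1)\,dx_j=1$ for each boundary circle $b_j$.
\end{itemize}
The field is {\em stochastically continuous} if $\int|h(c)^{-1}h(c_n)|\;\HF_{M,\vol,x}(dh)\to0$ whenever $c_n\to c$ with fixed endpoints. It is {\em Fellerian} if $(t,x)\mapsto\HF_{M,t\vol,x}(1)$ is continuous on $(0,\infty)\times G^q$. It is {\em regular} if it has both properties. The process $X$ is {\em associated} with the field if the total mass assigned to an unmarked disc of area $t$, with constraint $g$ along its positively oriented boundary, is $Q_t(g)$.
\end{definition}

Stochastic continuity is a convergence in measure, so it is unaffected if our distance on $G$ is replaced by the Riemannian distance used in \cite{L}. The connectedness in \Ax{7} is implicit in \cite{L}; without it, \Ax{5} would force every closed surface to have mass $1$. In the oriented case one speaks of an {\em oriented} field. In the unoriented case, the symmetry of $Q_t$, which is also assumed in \cite[Section 4.3]{L}, is forced by \Ax{4} applied to a reflection of the disc.

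\subsection{The field associated with a L\'evy process}

\begin{theorem}\label{main}
Let $X$ be an admissible L\'evy process on $G$, or more generally a process as in Section \ref{ss conventions}. Then $X$ is associated with a regular oriented Markovian holonomy field. If the law of each $X_t$ is invariant by inversion, then $X$ is associated with a regular Markovian holonomy field defined on all compact surfaces.
\end{theorem}

\begin{proof}
{\em The measures.} By the Stone--Weierstrass theorem, test functions are dense among the continuous functions on the compact space $G^{\Path(M)}$. The functional $\Lambda_x$ is linear and positive on them, and depends only on the conjugacy classes of the $x_j$. By the Riesz representation theorem, it is given by a finite Radon measure. Each relation which defines $\M(M)$ expresses the vanishing of a non-negative test function. This function vanishes on flat connections, so it has integral zero and vanishes on the support of the measure. Thus the support, which has full measure, is contained in $\M(M)$. We define $\HF_{M,\vol,x}$ by restriction to $\I$.

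Finite products of functions \eqref{generators} are gauge-invariant test functions. They form a multiplicative class which generates $\I$. By the monotone class theorem, it suffices to check on them the axioms \Ax{2} to \Ax{6}.

{\em Axioms \Ax{1} and \Ax{2}.} The distance from $h(b_j)$ to the class of $x_j$ has integral zero under every $\F_{\mu,x}$, hence under $\Lambda_x$. This is \Ax{1}. The axiom \Ax{2} follows from the continuity of $x\mapsto\Lambda_x(f)$.

{\em Axioms \Ax{3} to \Ax{6}.} Each of these axioms is an exact identity for the measures $\F_{\mu,x}$, with $\mu$ in the place of $\vol$. For \Ax{3} and \Ax{6}, this follows from Lemma \ref{uniform}, since the density in Definition \ref{def F} is unchanged when a mark is erased or cut. For \Ax{4} and \Ax{5}, it follows directly from Definitions \ref{def U} and \ref{def F}.

The Poisson sets are compatible with the same operations. They ignore the marks, they are carried to one another by a measure-preserving homeomorphism and by a gluing map, and they restrict to Poisson sets on the two parts of a disjoint union. With these couplings, each identity holds for the measures $\F^\eps_x$ on an event of probability tending to $1$, which does not depend on $x$. It passes to the limit by \eqref{convergence}, the uniformity in $x$ taking care of the integral in \Ax{3}.

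{\em Regularity.} If $c_n\to c$ with fixed endpoints, Fatou's lemma and Proposition \ref{equicontinuity} give
$$\int|h(c)^{-1}h(c_n)|\;\HF_{M,\vol,x}(dh)=\Lambda_x(|h(c_nc^{-1})|)\leq\|c_nc^{-1}\|\longrightarrow0.$$
By \eqref{finite}, applied to $f=1$ and to the components of $M\setminus B$, we have $\HF_{M,t\vol,x}(1)=\F_{t\nu,x}(1)$. This is continuous in $(t,x)$ by \eqref{joint}.

{\em Axiom \Ax{7} and the associated process.} Let $M$ be connected and unmarked, with non-empty boundary and area $t$. By \eqref{finite}, one puncture suffices to compute the total mass:
$$\HF_{M,\vol,x}(1)=\int Q_t(h(\partial y))\;\U_{\{y\},x}(dh).$$
Place $y$ at the centre of the polygon given by (C). The image of the perimeter is a spine in which each $b_j$ is a single edge, to which we give the value $x_j$. The loop $\partial y$ is freely homotopic to the perimeter, in which $b_j$ occurs exactly once. Hence $h(\partial y)$ is conjugate to $\alpha x_j^{\pm1}\beta$, where $\alpha$ and $\beta$ do not involve $x_j$. Integrating over $x_j$ gives $\int_GQ_t(g)\,dg=1$, which is \Ax{7}. Finally, if $M$ is a disc, then $\partial y$ is freely homotopic to its boundary and the total mass is $Q_t(x_1)$.
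\end{proof}

We conclude with two remarks which relate this construction to that of \cite{L}.

\begin{remark}
Let $\Gamma\supset B$ be the $1$-skeleton of a cell decomposition of $M$, with rectifiable edges. It is a spine for one puncture in each face, and the loop around this puncture is freely homotopic to the boundary of the face. By \eqref{finite}, the distribution of the holonomies along $\Gamma$ has the density $\prod_WQ_{\vol(W)}(h(\partial W))$, where $W$ runs over the faces, with respect to the constrained uniform measure. This is the formula from which \cite[Section 4.3]{L} starts. Both fields being stochastically continuous, they coincide.
\end{remark}

\begin{remark}\label{rem extension}
The arguments of Section \ref{s poisson} also prove the abstract extension theorem \cite[Theorem 3.3.1]{L}. Let $M$ be a compact Riemannian surface whose boundary, if any, is geodesic. Let $H$ be a multiplicative map from piecewise geodesic paths to a group with a complete bi-invariant distance $\rho$. Assume that $\rho(1,H(l))\leq K\sqrt{\vol(D)}$ for every sufficiently short simple piecewise geodesic loop $l$ which bounds a disc $D$. The theorem asserts that $H$ has a unique multiplicative extension to $\Path(M)$ which is continuous for the convergence with fixed endpoints.

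To see this, set $\|l\|=\rho(1,H(l))$. Then \eqref{subadditive} holds, and the first two steps in the proof of Proposition \ref{variations} apply to short piecewise geodesic loops. The proof of Proposition \ref{equicontinuity}, with geodesic $s_{n,k}$ and $m$ large, gives $\rho(H(c_n),H(c'_n))\to0$ for any two piecewise geodesic sequences which converge to $c$ with fixed endpoints. Hence $H(c_n)$ has a limit which depends only on $c$. Multiplicativity passes to the limit, continuity follows by a diagonal argument, and uniqueness by density.
\end{remark}

\end{document}
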